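\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\sol}{\mathsf{sol}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\defproblem}[3]{\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textbf{#1}\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\medskip}

\title{Unbounded Knapsack and CoinChange for Every Target at Once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Unbounded Knapsack, items have integer weights in $[1,u]$ and integer profits, and we seek the most profitable multiset of items whose weight equals a given target. CoinChange asks for the smallest such multiset. Deng, Mao and Zhong solved all targets in $[0,t]$ in $O(T(u)\log^3u+t\log^2u)$ time, where $T$ is the time for $(\min,+)$ convolution, and in $\tO(u+t)$ time for CoinChange. Covering every target requires $t\approx u^2$, and so takes quadratic time and space.

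We remove the dependence on $t$. For polynomially bounded profits, we build a table of size $\tO(u)$ that answers \emph{any} target exactly in $O(\log u)$ time. The construction takes $\tO(T(u))$ expected time, and $\tO(u)$ expected time for CoinChange. With $O(u^{1+\epsilon})$ extra time and space, queries take constant time. Deterministically, we obtain constant-time queries after $O(T(u)+u^{5/3+\epsilon})$ preprocessing, and we solve all targets in $[0,t]$ in $O(T(u)+u^{1+\epsilon}+t)$ time.
\end{abstract}

\section{Introduction}

\subsection{Background}

Suppose we have an unlimited supply of $n$ types of items, with weights $w_1,\dots,w_n\in[1,u]$ and profits $p_1,\dots,p_n$. For a target $j$, \emph{Unbounded Knapsack} asks for the maximum of $\sum_i p_iy_i$ over all $y\in\mathbb{N}^n$ with $\sum_i w_iy_i=j$. When every profit is $-1$ we get \emph{CoinChange}, the problem of paying the amount $j$ with the fewest coins. This paper is about solving many targets for one set of items.

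Let $T(m)$ be the time for $(\min,+)$ convolution of length $m$. One target of Unbounded Knapsack can be solved in $\tO(T(u))$ time\footnote{$\tO$ suppresses polylogarithmic factors.} \cite{AT19}, and one target of CoinChange in $\tO(u)$ time \cite{CH22}. The \emph{All-Target} versions ask for every $j\in[0,t]$. Chan and He \cite{CH22} solved both in $O(u^2\log u+t)$ time. Deng, Mao and Zhong \cite{DMZ23} then obtained $O(T(u)\log^3u+t\log^2u)$ for Unbounded Knapsack and $O((u+t)\operatorname{polylog}u)$ for CoinChange. Recently Alman and Vassilevska Williams \cite{AW26} proved that $T(m)=O(m^{2-\delta})$ for some $\delta>0$; see also \cite{CIMY26}.

The answers become periodic, up to a linear term, once $j>u^2$. Chan and He \cite{CH22} pointed out that this gives an implicit representation of all answers, with $O(u^2\log u)$ construction time, $O(u^2)$ space and constant query time. We call such a representation a \emph{Value Table}. The range before periodicity can really be quadratic, as the coins $u-1$ and $u$ show. Hence neither \cite{DMZ23} nor faster convolution improves this construction, and we know of no earlier subquadratic one.

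If one only asks whether a target is feasible, much more is known. The \emph{Residue Table} of Brauer and Shockley \cite{BS62} answers this question with $O(u)$ space. Klein \cite{Kle22} computed it in $\tO(u^{3/2})$ time, and Deng, Mao and Zhong in $\tO(u)$ time. We show that the optimization problems have tables that are nearly as small.

\subsection{Main results}

Profits are integers of absolute value $u^{O(1)}$, and $\epsilon>0$ is any constant.

\begin{description}
\item[Value Table for Unbounded Knapsack (Theorem \ref{thm:main})] In $\tO(T(u))$ expected time we can build a table of size $\tO(u)$ that answers any target in $O(\log u)$ time. With $O(u^{1+\epsilon})$ extra time and space, the query time is $O(1)$.
\item[Value Table for CoinChange (Theorem \ref{thm:coin})] The same holds with $\tO(u)$ in place of $\tO(T(u))$.
\item[Deterministic Value Table (Theorem \ref{thm:det})] A table with $O(1)$ query time can be built deterministically in $O(T(u)+u^{5/3+\epsilon})$ time.
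\item[All-Target problems (Theorem \ref{thm:all})] Deterministically, All-Target Unbounded Knapsack takes $O(T(u)+u^{1+\epsilon}+t)$ time, and All-Target CoinChange takes $\tO(u)+O(t)$ time.
\end{description}

Randomness affects only the construction time. Every answer is correct, and the query bounds hold in the worst case.

The first two results extend the bounds of \cite{DMZ23} from the first $t$ targets to any $t$ targets, given online. For all known $T$, the last two give the bound $O(T(u)+t)$ for Unbounded Knapsack with no logarithmic factors. A $(\min,+)$ convolution of length $m$ can be read off $O(m)$ targets of an instance with $u=O(m)$ \cite{DMZ23}, so the term $T(u)$ cannot be lowered without a faster convolution algorithm.

\subsection{Technical overview}

\paragraph{A constant number of witnesses per target}
We start from the structure used in \cite{Kle22,DMZ23}: if ties are broken lexicographically, optimal solutions have logarithmic support and are closed under removing items. The witness propagation of \cite{DMZ23} extends a solution by every item in its support. We show that two items per target suffice on average. For small targets, a counting argument replaces all but $O(T(u))$ of the convolution time.

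\paragraph{Rays and labels}
The optimal solution to a large target $j$ has a \emph{heavy} item $v$, which carries a $1/O(\log u)$ fraction of its weight. If we know $v$, we can remove copies of it until we reach one of a few stored windows of targets. So a query only has to find $v$. The error caused by a wrong guess $v$ is monotone along the \emph{ray} $j,j+w_v,j+2w_v,\dots$. We cut the ray into pieces on which this error barely changes, and label each piece with the heavy item of its first target. The label is a much better guess throughout the piece. A query follows labels until the error is zero.

\paragraph{Random discounts}
There can be $\Theta(u^2)$ rays, which is too many to label. We give every item a random discount, after which each target has only $O(\log^2u)$ nearly optimal heavy items. Then only $\tO(u)$ rays matter. We shrink the discounts slowly, passing from a trivial instance to the given one, and use the structure for each instance to build the next. This requires finding which rays meet which without visiting their targets. Modulo the weight of one item, a piece of a ray in another direction is an arc of a cycle, so the task reduces to merging intervals.

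\section{Preliminaries}

We use the word RAM, with words that hold a target and $\Omega(\log u)$ bits. We keep only the best item of each weight, so $n\le u$. We assume that $u$ exceeds a suitable constant, and put
\[ s=\lceil 3\log_2u\rceil . \]
It is convenient to minimize the \emph{costs} $c_i=-p_i$. A \emph{solution} to $j$ is a vector $y\in\mathbb{N}^n$ of weight $w(y)=\sum_iw_iy_i=j$. Its \emph{size} is $\sum_iy_i$, its support is $\supp(y)=\{i:y_i>0\}$, and the \emph{mass} of item $i$ in $y$ is $w_iy_i$. We write $e_i$ for the $i$th unit vector.

For any cost vector $d$, let $d(y)=\sum_id_iy_i$. Let $f_d(j)$ be the least cost of a solution to $j$, or $\infty$ if $j$ is not feasible, and let $\gap_d(y)=d(y)-f_d(w(y))$. Among the optimal solutions to $j$, let $\sol_d(j)$ be the one with the most copies of item $1$, then the most copies of item $2$, and so on. The \emph{best} of several solutions is chosen by the same rule. We store solutions sparsely, and omit the subscript when $d=c$.

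\defproblem{All-Target Unbounded Knapsack}{Weights $w_i\in[1,u]$, integer costs $|c_i|\le u^{O(1)}$, and $t$.}{Output $f(0),\dots,f(t)$.}

\defproblem{Value Table}{Weights $w_i\in[1,u]$ and integer costs $|c_i|\le u^{O(1)}$.}{Build a data structure that returns $f(j)$ for any given $j\ge0$.}

CoinChange is the case $c_1=\dots=c_n=1$.

The $(\min,+)$ convolution of arrays $A$ and $A'$ has entries $\min_{i+k=j}(A[i]+A'[k])$. We let $T(m)$ be a deterministic time bound for length $m$ and entries that are polynomially bounded integers or $\infty$, with $T(m)/m$ nondecreasing. Length $O(m)$ then takes $O(T(m))$ time, by splitting the arrays. We use three known results.

\begin{lemma}[Erd\H{o}s and Graham \cite{EG72}; see \cite{CH22}]\label{lem:eg}
Given $h\ge2$ distinct integers in $[1,u]$, every multiple of their greatest common divisor that exceeds $2u^2/h$ is a nonnegative integer combination of them.
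\end{lemma}

\begin{lemma}[Witness listing \cite{AN96,ALLT11}; see \cite{DMZ23}]\label{lem:wit}
Given $X,Y\subseteq\{0,\dots,m\}$ and $k$, in deterministic $\tO(km)$ time we can list, for every $j$, $k$ distinct pairs in $X\times Y$ with sum $j$, or all such pairs if there are fewer.
\end{lemma}

\begin{lemma}[\cite{DMZ23}, Sections 4 and 5]\label{lem:dmz}
For CoinChange and $t\le u^2$, in deterministic $\tO(u+t)$ time we can compute a numbering of the items and, under that numbering, $\sol(j)$ for every feasible $j\le t$.
\end{lemma}

\section{Combinatorial Properties}

The first two lemmas are essentially known, and we prove them in the form we need. The first is from \cite{DMZ23}, building on \cite{ES06,Kle22}.

\begin{lemma}\label{lem:sub}
If $0\le y\le\sol_d(j)$ coordinatewise, then $y=\sol_d(w(y))$. If $j\le u^2$, then $|\supp(\sol_d(j))|\le s$.
\end{lemma}
\begin{proof}
If a solution of weight $w(y)$ were better than $y$, substituting it for $y$ would improve $\sol_d(j)$. In particular, the subsets of the support have distinct weights in $[0,j]$, so there are at most $j+1\le2^s$ of them.
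\end{proof}

The \emph{heavy item} of $\sol_d(j)$ is its first item of maximum mass. For $0<j\le u^2$ that mass is at least $j/s$.

\begin{lemma}[After Chan and He \cite{CH22}]\label{lem:top}
\begin{enumerate}
\item[(a)] If item $i$ minimizes $c_i/w_i$, then $f(j)=f(j-w_i)+c_i$ for all $j>u^2$.
\item[(b)] If the items are numbered by nondecreasing $c_i/w_i$ and $2\le h\le n$, then the items $h+1,\dots,n$ have total mass less than $3u^2/h$ in every $\sol(j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Any $D$ integers have a nonempty subsequence whose sum is divisible by $D$. For (a), a solution to $j>u^2$ has size greater than $w_i$. So part of it can be replaced by copies of $i$ without raising the cost.

For (b), let $D=\gcd(w_1,\dots,w_h)\le u/h$, and suppose the later items have mass at least $3u^2/h$. Remove groups of them with weight divisible by $D$ until fewer than $D$ copies remain. The removed weight exceeds $3u^2/h-Du\ge2u^2/h$. By Lemma \ref{lem:eg} we can replace it with items $1,\dots,h$. The cost does not rise, and the tie-breaking rule prefers the new solution, a contradiction.
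\end{proof}

By (a), any target reduces in constant time to one that is at most $u^2$. \emph{From now on all targets are at most $u^2$.}

The next lemma bounds the work of our propagation rule.

\begin{lemma}\label{lem:count}
There are at most $t$ pairs $(b,i)$ such that $b\le t$ and $\sol(b)$ has exactly $s$ copies of item $i$.
\end{lemma}
\begin{proof}
Such a pair gives $s$ pairs $(b',i)$, where $b'=b-kw_i$ and $0\le k<s$. By Lemma \ref{lem:sub}, $\sol(b')$ has exactly $s-k\ge1$ copies of $i$, so $(b',i)$ determines $(b,i)$. There are at most $ts$ pairs $(b',i)$ with $b'\le t$ and $i\in\supp(\sol(b'))$.
\end{proof}

The last lemma says that random discounts leave few items close to being useful. It is similar in spirit to Clarkson's sampling lemma \cite{Cla95} and to the exponential shifts of Miller, Peng and Xu \cite{MPX13}.

\begin{lemma}[Few improving items]\label{lem:few}
Fix a cost vector $d$, numbers $\rho_i>0$ and a feasible target $j$. For $\eta\in\mathbb{N}^n$, let $F(\eta)$ be the optimal cost of $j$ under the costs $d_i-\rho_i\eta_i$, and let
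\[ N(\eta)=\{v: F(\eta+e_v)<F(\eta)\}. \]
If the $\eta_i$ are independent and $\Pr[\eta_i=k]=2^{-k-1}$ for $k\ge0$, then $\Pr[|N(\eta)|\ge4s^2]\le2^{-s}$. The same bound holds for the set of items that maximize $\eta_i$.
\end{lemma}
\begin{proof}
We claim that each $\zeta\in\mathbb{N}^n$ can be written in at most $s^r$ ways as $\eta+\mathbf 1_V$ with $V\subseteq N(\eta)$ and $|V|=r$. This is clear for $r=0$. For $r>0$, fix an optimal solution $y$ for $\zeta$ with support of size at most $s$. Since $F$ is nonincreasing, any such representation has $F(\zeta)<F(\eta)$. So $y$ uses some $v\in V$, as otherwise it would have the same cost for $\eta$. There are at most $s$ choices of $v$, and $(\eta,V\setminus\{v\})$ is a representation of $\zeta-e_v$. The claim follows by induction.

The outcome $\eta$ is exactly $2^r$ times as likely as $\eta+\mathbf 1_V$. Summing over $\zeta$ gives $\mathbb{E}\binom{|N(\eta)|}{r}\le(2s)^r$. Take $r=s$. Since $\binom{4s^2}{s}\ge(4s)^s$, Markov's inequality gives the bound. For the last statement, repeat the argument with $F(\eta)=-\max_i\eta_i$, where a solution is a single item.
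\end{proof}

\section{Witness Propagation in Linear Time}

For feasible $j>0$, let $\first(j)$ be the least item in $\sol(j)$, and call $(f(j),\first(j))$ the \emph{record} of $j$. It is the lexicographically least pair (cost, least item) over all solutions to $j$. The records determine the solutions, because $\sol(j)=\sol(j-w_v)+e_v$ for $v=\first(j)$.

As in \cite{DMZ23}, we sweep the targets in increasing order. To \emph{push} item $v$ from a feasible target $b>0$ is to offer the pair $(f(b)+c_v,\min\{\first(b),v\})$ to $b+w_v$. Each target keeps its least offer. By Lemma \ref{lem:sub}, $j$ gets its correct record as long as some $v\in\supp(\sol(j))$ is pushed from $j-w_v$.

\begin{lemma}\label{lem:linear}
Given the records up to $s^2u$, we can compute the records up to $t$ in $O(t)$ time.
\end{lemma}
\begin{proof}
From each feasible $b$, push the items of multiplicity at least $s$ in $\sol(b)$, in increasing order, and stop after the first one of multiplicity greater than $s$.

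If $j>s^2u$ is feasible, then $\sol(j)$ has size greater than $s^2$, so some multiplicity exceeds $s$. Let $v$ be the first such item. In $\sol(j-w_v)$ it has multiplicity at least $s$, and no earlier item has multiplicity above $s$. Hence $v$ is pushed from $j-w_v$. By Lemma \ref{lem:count} there are at most $2t$ pushes.

To implement the rule, view $\sol(b)$ as a linked list. Its head stores $v=\first(b)$ and its multiplicity $k$, and its tail is the list of $b-kw_v$. Each head also points to the first node of its list with multiplicity at least $s$. These fields are computed in $O(1)$ time from those of smaller targets, and each push then takes $O(1)$ time.
\end{proof}

For small targets we use a degree-splitting argument of the kind found in join algorithms \cite{NPRR18}.

\begin{lemma}\label{lem:small}
The records up to $s^2u$ can be computed in $O(T(u)+u^{1+\epsilon})$ time.
\end{lemma}
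\begin{proof}
Fix an integer $k>1/\epsilon$. We first handle the targets up to $ku$. Bellman's recurrence gives $f$ on $[0,\sqrt u]$ in $O(u)$ time. A nonempty solution of weight at most $2m$ splits into one item and two parts of weight at most $m$. So two convolutions of length $O(m)$ extend $f$ from $[0,m]$ to $[0,2m]$, and we reach $ku$ in total time $O(T(u))$. Next convolve $(n+1)f$ with the array holding $(n+1)c_i+i$ at position $w_i$. The entry at $j$ is $(n+1)f(j)+\first(j)$.

Now write each $\sol(j)$ as a sorted string of items, with repetitions. Those of size exactly $k$ have weight at most $ku$, so they are known and there are at most $M=ku$ of them. Put them in a trie. Call an edge \emph{popular} if its lower end has at least an $M^{-1/k}$ fraction of the leaves below its upper end. Each node has at most $M^{1/k}$ popular outgoing edges. Every path from the root to a leaf has a popular edge, since its $k$ fractions have product at least $1/M$.

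From each feasible $b\le s^2u$, follow the string $\sol(b)$ down the trie, and push the items on the popular edges leaving every node visited. Suppose $j>ku$ is feasible. By Lemma \ref{lem:sub}, the first $k$ items of $\sol(j)$ form a leaf. Its path has a popular edge, say from the prefix $Y$ by the item $v$. Then $Y$ is also a prefix of $\sol(j-w_v)=\sol(j)-e_v$, so $v$ is pushed from $j-w_v$. The sweep takes $\tO(u^{1+1/k})=O(u^{1+\epsilon})$ time.
\end{proof}

\begin{theorem}\label{thm:all}
All-Target Unbounded Knapsack can be solved deterministically in $O(T(u)+u^{1+\epsilon}+t)$ time, and All-Target CoinChange in $\tO(u)+O(t)$ time.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:small}, or Lemma \ref{lem:dmz} for CoinChange, and then Lemma \ref{lem:linear}. Lemma \ref{lem:top}(a) handles targets above $u^2$.
\end{proof}

We also note that the first paragraph of the proof of Lemma \ref{lem:small}, continued up to any bound $\tO(u)$, computes all solutions in that range in $\tO(T(u))$ time.

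\section{Rays and Labels}\label{sec:rays}

We turn to Value Tables. If no item has weight $1$, add one of cost $2u^2W+1$, where $W=\max_i|c_i|$. Every target is now feasible. It was feasible before exactly when its optimal cost is at most $u^2W$, and in that case the cost is unchanged. Let $C=u^{O(1)}$ be a positive integer bound on the absolute values of all costs, including the new one.

Put $z_0=2s^2u$ and $z_{k+1}=z_k+\lfloor z_k/(4s)\rfloor$. Targets up to $z_0$ are stored explicitly. Each $z=z_k<u^2$ has a \emph{block} $(z,\min\{z_{k+1},u^2\}]$ and a \emph{window} $(z-u,z]$. There are $O(s^2)$ blocks, and we treat them separately.

Fix a block and put $\mu=z/(2s)$. For a target $j$ in the block and an item $v$, let $b_v(j)$ be the largest integer at most $z$ that is congruent to $j$ modulo $w_v$. It lies in the window. Let $m_v(j)=(j-b_v(j))/w_v$. We have
\[ j\le2z,\qquad su\le\mu,\qquad j-b_v(j)\le z/(4s)+u\le\mu . \]
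The heavy item $v$ of $\sol_d(j)$ has mass greater than $2\mu$. So by Lemma \ref{lem:sub},
\begin{equation}\label{eq:heavy}
\sol_d(j)=\sol_d(b_v(j))+m_v(j)e_v\qquad\text{and}\qquad v\in\supp(\sol_d(b_v(j))).
\end{equation}

\begin{lemma}\label{lem:windows}
Given $\sol_d(j)$ for $j\le z_0$, we can compute $\sol_d$ on all windows in $\tO(u)$ time.
\end{lemma}
\begin{proof}
The next window lies in the current block. For each $b$ in the current window and each $v\in\supp(\sol_d(b))$ with $w_v>z-b$, add copies of $v$ to $\sol_d(b)$ in every way that lands in the next window. By \eqref{eq:heavy}, the best candidate for each $j$ is $\sol_d(j)$. The number of candidates is at most $\sum_b2su/(z-b+1)=\tO(u)$.
\end{proof}

For $z-w_v<b\le z$, the \emph{ray} $(v,b)$ is the set of targets $j$ in the block with $b_v(j)=b$. Its \emph{direction} is $v$. A \emph{segment} is an initial part of a ray. The \emph{slack} of $v$ at $j$ is
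\[ \Psi_d(v,j)=f_d(b_v(j))+m_v(j)d_v-f_d(j), \]
and we put $\Psi_d(v,b)=0$. Suppose $j'$ is on the ray $(v,b)$, and $j\le j'$ is on the same ray or equals $b$. Then every solution $y$ to $j$ satisfies
\begin{equation}\label{eq:gap}
\gap_d\Bigl(y+\tfrac{j'-j}{w_v}e_v\Bigr)=\gap_d(y)+\Psi_d(v,j')-\Psi_d(v,j).
\end{equation}
Taking $y$ optimal shows that the slack is nonnegative and nondecreasing along each ray.

\begin{definition}
Item $v$ is \emph{$(d,g)$-good} for $j$ if $j$ has a solution $y$ with $\gap_d(y)<g$ in which $v$ has mass at least $2\mu$. To \emph{cut} a segment of direction $v$ at precision $(d,g)$ is to split it into maximal \emph{pieces} on which $\lfloor\Psi_d(v,j)/g\rfloor$ is constant. The \emph{label} of a piece with first target $j_0$ is the heavy item of $\sol_d(j_0)$.
\end{definition}

\begin{lemma}\label{lem:cut}
\begin{enumerate}
\item[(a)] If $v$ is $(d,g)$-good for $j$, then $\Psi_d(v,j)<g$, and $b_v(j)$ has a solution of gap less than $g$ in which $v$ has mass at least $\mu$.
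\item[(b)] The label of a piece is $(d,g)$-good for every target in the piece.
\item[(c)] If the slack on a segment is at most $Kg$, where $K\ge1$, then it has at most $K+1$ pieces. They can be found with $O(Ks)$ evaluations of $\sol_d$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), remove $m_v(j)$ copies of $v$, which weigh at most $\mu$, and apply \eqref{eq:gap}. For (b), extend $\sol_d(j_0)$ along the ray and apply \eqref{eq:gap}. For (c), use binary search on the monotone slack.
\end{proof}

A query must find the piece of direction $v$ that contains $j$. This is a predecessor search for the key $(v,b_v(j),j)$, in lexicographic order, in a universe of size $u^{O(1)}$. For $M$ keys and $\Gamma=\lceil u^{\epsilon/3}\rceil$, a trie of degree $\Gamma$ whose empty slots store their predecessors answers it in $O(1)$ time. The trie takes $\tO(M\Gamma)$ time and space to build. The block of $j$ is found in the same way.

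\begin{theorem}\label{thm:det}
A Value Table with $O(1)$ query time can be built deterministically in $O(T(u)+u^{5/3+\epsilon})$ time.
\end{theorem}
\begin{proof}
Number the items by nondecreasing $c_i/w_i$. Let $h=\lceil u^{1/3}\rceil$, and let $H$ consist of the first $\min\{h,n\}$ items. Use Lemmas \ref{lem:small} and \ref{lem:linear} to tabulate the targets up to $z_0$ and the blocks with $z<3su^2/h$. These are $\tO(u^{5/3})$ targets. Compute all windows by Lemma \ref{lem:windows}.

In the remaining blocks every heavy item lies in $H$, by Lemma \ref{lem:top}(b). So \eqref{eq:heavy} lets us evaluate $\sol(j)$ in $\tO(h)$ time by trying each $v\in H$. All slacks are at most $2Cu^2$, which is less than $\Gamma^r$ for some $r=O(1)$. For every ray with direction in $H$ and every $k\in\{1,\dots,r\}$, take the segment on which the slack is less than $\Gamma^k$ and cut it at precision $(c,\Gamma^{k-1})$. Store the pieces in one trie for each $k$. A block has at most $uh$ such rays, so this takes $\tO(uh^2\Gamma+uh\Gamma^2)=O(u^{5/3+\epsilon})$ time.

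A query $j$ starts with any $v\in H$, so $\Psi(v,j)<\Gamma^r$. For $k=r,\dots,1$, it finds the piece of direction $v$ containing $j$ in trie $k$, and replaces $v$ by its label. By Lemma \ref{lem:cut}, the new $v\in H$ has $\Psi(v,j)<\Gamma^{k-1}$. The final slack is an integer less than $1$, so $f(j)=f(b_v(j))+m_v(j)c_v$.
\end{proof}

\section{Value Tables of Near-Linear Size}

We keep the blocks of Section \ref{sec:rays}, but store only $\tO(u)$ segments.

\subsection{Random Discounts}

Put $Q=60s^3$, $\Lambda=4s^2$ and $B=(2Qsu)^2$. Define integers $\theta_0>\dots>\theta_L$ by
\[ \theta_L=2Qs,\qquad \theta_\ell=\theta_{\ell+1}+\lfloor\theta_{\ell+1}/(2Qs)\rfloor, \]
where $L$ is least such that $\theta_0\ge BC$. Then $L=O(s^5)$. Draw $\eta$ as in Lemma \ref{lem:few}, and define the costs at \emph{level} $\ell$ by
\[ c^\ell_i=Bc_i-Q\theta_\ell w_i\eta_i . \]
We abbreviate the subscript $c^\ell$ to $\ell$. Let $N_\ell(j)$ be the set of items $v$ such that increasing $\eta_v$ by one would lower $f_\ell(j)$. For any solution $y$ to $j$,
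\begin{equation}\label{eq:improve}
\gap_\ell(y)<Q\theta_\ell w_vy_v\quad\Longrightarrow\quad v\in N_\ell(j).
\end{equation}

Let $\mathcal E$ be the event that $\max_i\eta_i\le s$, that at most $\Lambda$ items attain this maximum, and that $|N_\ell(j)|\le\Lambda$ for all $\ell$ and $j$. By Lemma \ref{lem:few}, it fails with probability at most $(u+1+(L+1)u^2)2^{-s}<1/2$.

The construction aborts and draws a new $\eta$ if $\max_i\eta_i>s$, if a check described below fails, or if it exceeds its time or space budget. We will show that a run which does not abort is correct, and that no abort occurs under $\mathcal E$. So the expected number of runs is at most two.

We often compare two cost vectors. If $0\le d'_i-d_i\le\kappa w_i$ for all $i$, then passing from $d$ to $d'$ raises the cost of every solution to $j$, and hence the optimum, by an amount in $[0,\kappa j]$. Therefore, for every solution $y$ to $j$ and every item $v$,
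\begin{equation}\label{eq:change}
|\gap_{d'}(y)-\gap_d(y)|\le\kappa j,\qquad|\Psi_{d'}(v,j)-\Psi_d(v,j)|\le\kappa j .
\end{equation}

Fix a block, put $g_\ell=\theta_\ell z$, and say \emph{$\ell$-good} for $(c^\ell,g_\ell)$-good. We record two consequences of \eqref{eq:change}.

\begin{lemma}\label{lem:levels}
\begin{enumerate}
\item[(a)] An item that is $(\ell+1)$-good for $j$ is $(c^\ell,2g_\ell)$-good for $j$.
\item[(b)] A solution $y$ with $\gap_L(y)<\theta_Lu^2$ is optimal for the original costs $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $0\le c^{\ell+1}_i-c^\ell_i\le\theta_\ell w_i/2$ and $j\le2z$, so the two gaps differ by at most $g_\ell$. This gives (a). For (b), comparing $c^L$ with $Bc$ gives $B\cdot\gap_c(y)<(1+Qs)\theta_Lu^2\le B$, and $\gap_c(y)$ is an integer.
\end{proof}

\subsection{Choosing the Segments}

We find the nearly optimal directions in the window by group testing, with the Chinese remainder sieve of \cite{EGH07}. Let $\mathcal F$ consist of the empty set and all residue classes of item indices modulo each of the first $\Lambda s$ primes. It has $\tO(1)$ members. For any item $v$ and any set $X$ of at most $\Lambda$ other items, some $V\in\mathcal F$ contains $v$ and misses $X$. This is because $\prod_{x\in X}|v-x|\le u^\Lambda$ has fewer than $\Lambda s$ prime divisors.

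For $V\in\mathcal F$, obtain $c^{\ell,V}$ from $c^\ell$ by lowering the cost of each $i\in V$ by $6s\theta_\ell w_i$. Until Section \ref{sec:finish}, \emph{assume that $\sol_d(j)$ is given for all $j\le z_0$ and all $d=c^{\ell,V}$}. Lemma \ref{lem:windows} extends these solutions to all windows in $\tO(u)$ time.

Put $\nu=z/(6s^2)$. For $b$ in the window, let $A_\ell(b)$ be the set of items $a$ such that, for some $V\in\mathcal F$ containing $a$, the mass of $a$ in $\sol_{c^{\ell,V}}(b)$ is at least $\nu$. We abort if some $|A_\ell(b)|$ exceeds $\Lambda$.

\begin{lemma}\label{lem:cand}
\begin{enumerate}
\item[(a)] Each $a\in A_\ell(b)$ has mass at least $\nu$ in a solution $y$ to $b$ with $\gap_\ell(y)\le6sg_\ell$. Under $\mathcal E$, we have $|A_\ell(b)|\le\Lambda$.
\item[(b)] If $|A_\ell(b)|\le\Lambda$, then $A_\ell(b)$ contains every item $v$ that has mass at least $\mu$ in a solution $y$ to $b$ with $\gap_\ell(y)<2g_\ell$.
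\end{enumerate}
\end{lemma}
\begin{proof}
The gap bound in (a) follows from \eqref{eq:change} and $b\le z$. Since $Q\theta_\ell\nu=10sg_\ell$, \eqref{eq:improve} gives $A_\ell(b)\subseteq N_\ell(b)$.

For (b), suppose $v\notin A_\ell(b)$, and choose $V\in\mathcal F$ that contains $v$ and misses $A_\ell(b)$. The extra discount saves at least $6s\theta_\ell\mu=3g_\ell$ on $y$. So the optimum for $c^{\ell,V}$ is less than $f_\ell(b)-g_\ell$. The extra discount must then save more than $g_\ell$ on $\sol_{c^{\ell,V}}(b)$, so the items of $V$ have total mass above $z/(6s)$ in it. Its support has size at most $s$, so one of them has mass at least $\nu$. That item lies in $V\cap A_\ell(b)$, a contradiction.
\end{proof}

The \emph{segments of level $0$} are the whole rays whose direction maximizes $\eta_v$. The \emph{segments of level $\ell+1$} come from the rays $(v,b)$ with $v\in A_\ell(b)$: from each we keep the targets with $\Psi_\ell(v,j)<2g_\ell$. Under $\mathcal E$, each level has at most $u\Lambda$ segments. Let $S_\ell(j)$ be the set of directions of the level-$\ell$ segments that contain $j$.

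\begin{lemma}\label{lem:seg}
\begin{enumerate}
\item[(a)] $S_\ell(j)$ contains every item that is $\ell$-good for $j$.
\item[(b)] Each $v\in S_{\ell+1}(j)$ has mass at least $\nu$ in a solution $y$ to $j$ with $\gap_\ell(y)<(6s+2)g_\ell$. Under $\mathcal E$, every set $S_\ell(j)$ has size at most $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
For positive levels, (a) follows from Lemmas \ref{lem:levels}(a), \ref{lem:cut}(a) and \ref{lem:cand}(b), in that order.

For level $0$, let $\eta^*=\max_i\eta_i$. Every solution $y$ to $j$ has $|Bc(y)|\le BCj\le2g_0$. Take as many copies as possible of an item with $\eta_i=\eta^*$, and fill up with the item of weight $1$. This shows $f_0(j)\le2g_0-Q\theta_0\eta^*(j-u)$. If instead $y$ puts mass at least $2\mu$ on an item $v$ with $\eta_v<\eta^*$, then $c^0(y)\ge-2g_0-Q\theta_0(\eta^*j-2\mu)$. Hence
\[ \gap_0(y)\ge Q\theta_0(2\mu-su)-4g_0\ge(30s^2-4)g_0, \]
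and $v$ is not $0$-good.

For (b), extend the solution from Lemma \ref{lem:cand}(a) along the ray and use \eqref{eq:gap}. Then \eqref{eq:improve} gives $S_{\ell+1}(j)\subseteq N_\ell(j)$. The bound on $|S_0(j)|$ is part of $\mathcal E$.
\end{proof}

\subsection{Building the Levels}

To construct level $\ell+1$ we must evaluate $\sol_\ell$ at arbitrary targets, which means finding the level-$\ell$ segments through a given target. The following lemma does this, and is the main step.

\begin{lemma}\label{lem:locate}
We can construct the segments of all levels, together with a structure that returns $S_\ell(j)$ and $\sol_\ell(j)$ for any $\ell$ and any $j$ in the block. Under $\mathcal E$, the construction takes $\tO(u)$ time and a call takes $\tO(1)$ time.
\end{lemma}
\begin{proof}
The heavy item of $\sol_\ell(j)$ is $\ell$-good, so it lies in $S_\ell(j)$. By \eqref{eq:heavy}, $\sol_\ell(j)$ is the best of the solutions $\sol_\ell(b_v(j))+m_v(j)e_v$ with $v\in S_\ell(j)$. It therefore suffices to compute $S_\ell(j)$. The set $S_0(j)$ is known and does not depend on $j$. Suppose that levels $0,\dots,\ell$ have been built.

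\emph{Hint lists.} Find the last target of each level-$(\ell+1)$ segment by binary search, using level $\ell$. Cut these segments at precision $(c^\ell,g_\ell)$, which gives at most two pieces each. The \emph{hint list} of a ray $(a,b)$ is the set of items $v$ such that some piece with direction $v$ and label $a$ contains a target of that ray. We keep the segments and the nonempty hint lists in balanced search trees.

Let $v\in S_{\ell+1}(j)$, and let $a$ be the label of the piece of direction $v$ containing $j$. Then $a$ is $\ell$-good for $j$ by Lemma \ref{lem:cut}(b), so $a\in S_\ell(j)$. Also $v$ is in the hint list of $(a,b_a(j))$. Thus we can compute $S_{\ell+1}(j)$ by reading these lists for all $a\in S_\ell(j)$, and keeping the items that have a level-$(\ell+1)$ segment through $j$.

\emph{The lists are short.} Assume $\mathcal E$, and suppose the ray $(a,b)$ has a nonempty list. Then $a$ is $\ell$-good for some target on it; let $j^*$ be the last such target. By Lemma \ref{lem:seg}(a) the ray carries a level-$\ell$ segment, so at most $u\Lambda$ lists are nonempty.

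Let $v$ be in the list because of the target $j$. Then $a$ is $\ell$-good for $j$, so $j\le j^*$. Take the solution to $j$ that Lemma \ref{lem:seg}(b) provides for $v$, and add copies of $a$ to reach $j^*$. Since $\Psi_\ell(a,j^*)<g_\ell$, \eqref{eq:gap} shows that the result has gap less than $(6s+3)g_\ell<Q\theta_\ell\nu$. The mass of $v$ is still at least $\nu$, so $v\in N_\ell(j^*)$. The whole list is therefore contained in the single set $N_\ell(j^*)$, and has size at most $\Lambda$.

It follows that a call takes $O(\Lambda^2)$ lookups per level, and $O(L\Lambda^2)=\tO(1)$ lookups in all.

\emph{Computing the lists.} Group the pieces by their label $a$ and direction $v$. The rays of direction $a$ correspond to the residues modulo $w_a$. Let $D=\gcd(w_a,w_v)$. Adding $w_v$ permutes these residues in $D$ cycles. The residue $r\in[0,w_a)$ lies in cycle $r\bmod D$, at position
\[ \lfloor r/D\rfloor\,(w_v/D)^{-1}\bmod(w_a/D), \]
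and adding $w_v$ advances the position by one. So the residues of the targets in a piece form an arc of one cycle, possibly the whole cycle. We compute the arc from the first target and the length of the piece.

For each pair $(a,v)$ that occurs, sort and merge its arcs. Then enumerate their union, adding $v$ to the list of each ray in it. Every list entry is produced once. There are at most $2u\Lambda$ arcs and $u\Lambda^2$ entries, so each of the $\tO(1)$ levels takes $\tO(u)$ time.
\end{proof}

This already gives polylogarithmic query time. We make queries faster by following labels as in Theorem \ref{thm:det}, skipping many levels at a time.

\begin{lemma}\label{lem:query}
Given the structure of Lemma \ref{lem:locate}, in $\tO(u)$ expected time we can build a Value Table of size $\tO(u)$ with query time $O(\log u)$. In $O(u^{1+\epsilon})$ time we can build one with query time $O(1)$.
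\end{lemma}
\begin{proof}
On a segment of level $\ell$ we have $\Psi_{\ell'}=O(Qsg_\ell)$ for all $\ell'\ge\ell$. For $\ell\ge1$ this follows from $\Psi_{\ell-1}<2g_{\ell-1}\le4g_\ell$ and \eqref{eq:change} with $\kappa=Qs\theta_{\ell-1}$. For $\ell=0$ it follows from $|c_i^{\ell'}|\le(Qs+1)\theta_0w_i$.

Let $\Gamma\ge4$. Since $\theta_\ell\le2\theta_{\ell+1}$, we can greedily choose levels $0=\ell_0<\dots<\ell_r=L$ with $\theta_{\ell_k}\le\Gamma\theta_{\ell_{k+1}}$ and $r=O(1+\log u/\log\Gamma)$. For each $k<r$, cut every segment of level $\ell_k$ at precision $(c^{\ell_{k+1}},g_{\ell_{k+1}})$. By Lemma \ref{lem:cut}(c), a segment has $O(Qs\Gamma)$ pieces, and the total time is $\tO(u\Gamma)$.

A query $j$ starts with any $v\in S_0(j)$. For $k=0,\dots,r-1$, it finds the piece containing $j$ on the level-$\ell_k$ segment of direction $v$, and replaces $v$ by its label. The label is $\ell_{k+1}$-good for $j$, so by Lemma \ref{lem:seg}(a) the next segment exists and contains $j$. The final $v$ is $L$-good. By Lemma \ref{lem:levels}(b) it has mass at least $2\mu$ in a solution that is optimal for $c$. Hence
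\[ f(j)=f(b_v(j))+m_v(j)c_v . \]
On the windows and on $[0,z_0]$ we store the values $f(b)$, which equal $c(\sol_L(b))$ by the same lemma.

For the first claim take $\Gamma=s$. Find the block by binary search, the segments by perfect hashing \cite{FKS84}, and the piece within a segment by binary search. There are $O(\log u/\log\log u)$ steps, each taking $O(\log\log u)$ time. For the second claim take $\Gamma=\lceil u^{\epsilon/3}\rceil$ and use the tries of Section \ref{sec:rays}. They take $\tO(u\Gamma^2)=O(u^{1+\epsilon})$ time and space, and a query has $O(1)$ steps of constant time.
\end{proof}

\subsection{Solving the Small Targets}\label{sec:finish}

It remains to compute $\sol_d(j)$ for $j\le z_0$, for each of the $\tO(1)$ vectors $d=c^{\ell,V}$.

\begin{theorem}\label{thm:main}
For Unbounded Knapsack, a Value Table of size $\tO(u)$ with worst-case query time $O(\log u)$ can be built in $\tO(T(u))$ expected time. A Value Table of size $O(u^{1+\epsilon})$ with worst-case query time $O(1)$ can be built in $\tO(T(u))+O(u^{1+\epsilon})$ expected time.
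\end{theorem}
\begin{proof}
Each vector $c^{\ell,V}$ has polynomially bounded integer entries, and $z_0=\tO(u)$. By the observation after Theorem \ref{thm:all}, the small targets take $\tO(T(u))$ time. Now apply Lemmas \ref{lem:windows}, \ref{lem:locate} and \ref{lem:query}.
\end{proof}

For CoinChange, the discounted instances no longer have unit costs, so Lemma \ref{lem:dmz} does not apply. However, rounded costs take few values, and the discounts ensure that rounding leaves few candidates.

\begin{lemma}\label{lem:coin}
For CoinChange and $d=c^{\ell,V}$, there is an $\tO(u)$-time procedure that either aborts or returns $\sol_d(j)$ for all $j\le z_0$. It does not abort under $\mathcal E$.
\end{lemma}
\begin{proof}
Write $\theta=\theta_\ell$ and $d_i=Bc_i-\theta w_i\gamma_i$, where $0\le\gamma_i=O(s^4)$. All $c_i$ equal $1$, except possibly for the added item of weight $1$. Targets $0$ and $1$ are trivial. Given the solutions up to $k\ge1$, we compute those in $(k,k+\lceil k/s\rceil]$, stopping at $z_0$. There are $O(s^2)$ such stages.

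For a solution $y$ of size at most $s$ and weight at most $2k$, define its \emph{type} as
\[ \Bigl(c(y),\ \bigl\lfloor\textstyle\sum_iy_iw_i\gamma_i/k\bigr\rfloor\Bigr). \]
There are $O(s^6)$ types, and the $d$-costs of two solutions of one type differ by less than $\theta k$. Consider an ordered pair of types. Let $X$ be the set of $b\le k$ such that $\sol_d(b)$ has size at most $s$ and has the first type. Let $Y$ be the set of weights $w_v\in(k/s,2k]$ such that $e_v$ has the second type. For every pair of types, use Lemma \ref{lem:wit} to list up to $\Lambda+1$ pairs $(b,w_v)\in X\times Y$ for each sum $j$. Each gives a \emph{listed candidate} $\sol_d(b)+e_v$.

Go through the targets $j$ of the stage in increasing order. Choose the best among the listed candidates and the solutions $\sol_d(b)+e_v$ with $b+w_v=j$ and $v\in\supp(\sol_d(b))$. The latter are generated when $b$ is solved. Abort if more than $\Lambda$ listed candidates cost less than the chosen cost plus $2\theta k$. A stage takes $\tO(u)$ time.

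If $\sol_d(j)$ repeats an item, it is a candidate of the second kind, by Lemma \ref{lem:sub}. Otherwise its size is at most $s$, and its largest item $v$ has $w_v\ge j/s>k/s$. Then $b=j-w_v\le k$, so $(b,w_v)\in X\times Y$ for some pair of types. If this pair was not listed, then $\Lambda+1$ others with the same types were. Each of them costs less than $f_d(j)+2\theta k$, and we abort. So any output is correct.

Now assume $\mathcal E$. By \eqref{eq:change}, a listed candidate $y=\sol_d(b)+e_v$ with $d(y)<f_d(j)+2\theta k$ satisfies
\[ \gap_\ell(y)<2\theta k+6s\theta\cdot2k<Q\theta k/s<Q\theta w_v . \]
Thus $v\in N_\ell(j)$. Different listed pairs for $j$ have different $v$, so there are at most $\Lambda$ such candidates. By the previous paragraph $\sol_d(j)$ is then a candidate. The chosen cost is $f_d(j)$, and we do not abort.
\end{proof}

\begin{theorem}\label{thm:coin}
For CoinChange, a Value Table of size $\tO(u)$ with worst-case query time $O(\log u)$ can be built in $\tO(u)$ expected time. A Value Table with worst-case query time $O(1)$ can be built in $O(u^{1+\epsilon})$ expected time.
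\end{theorem}
\begin{proof}
Solve the small targets by Lemma \ref{lem:coin}, and apply Lemmas \ref{lem:windows}, \ref{lem:locate} and \ref{lem:query}.
\end{proof}

\section{Conclusion}

Up to logarithmic factors, preparing for every target of Unbounded Knapsack or CoinChange costs no more than the known algorithms for one target. Some questions remain. Our construction of near-linear tables is randomized, and its logarithmic factors are large. We obtain size $\tO(u)$ and constant query time separately, but not together. We also rely on the profits being polynomially bounded integers, and do not know whether such tables exist for arbitrary real profits.

\end{document}
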